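\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Hstar}{\mathcal{H}^\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\win}{\operatorname{win}}

\title{\bf Can a weighted vote learn every multiclass problem?\\
Lower bounds for hypothesis-separable learners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every learnable multiclass problem can be learned by a regularized or a
Bayesian procedure, provided that the penalty or the prior is computed from the
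unlabeled training points. Recent work has shown that local regularization can
fail without this preliminary step. We prove that the failure extends to every
learner that weights each hypothesis separately, using its identity, the test
point, the sample size and the set of training examples that it misclassifies,
and then takes a vote. A single countable class, learnable online with at most
four mistakes, forces every such learner to have error arbitrarily close to one
at every sample size. The result covers Bayesian prediction with
test-dependent priors, exponential weights, and the minimization of arbitrary
non-additive scores. In particular, it proves the conjecture of Asilis, Devic,
Dughmi, Sharan and Teng that local size-based regularizers cannot learn all
learnable classes. We also show that these regularizers fail even when an oracle
that knows the test label chooses the regularization weight.
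\end{abstract}

\section{Introduction}

The theory of PAC learning asks which classes can be learned, and by what
procedures. For binary classification, both questions have short answers: a
class is learnable when its VC dimension is finite, and any empirical risk
minimizer then learns it. For infinite label sets, the first question is
answered by the DS dimension~\cite{DS14,BCDMY22}. The second is much less
settled, since the known general-purpose learners are built from orientations of
one-inclusion graphs. It is natural to ask whether a familiar statistical
principle, such as penalization or Bayesian averaging, could take their place.

Our aim in this paper is to rule out a broad family of such principles at once.
We work in the realizable model. A class $\Hc\subseteq\Yc^{\Xc}$ is known, and
the learner receives a sample $S=((x_j,y_j))_{j=1}^n$ drawn i.i.d.\ from a
distribution on $\Xc\times\Yc$ on which some member of $\Hc$ makes no errors. It
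must predict the label $y$ of an independent test point $x$. Write
\begin{equation}
J_S(h):=\{j\in[n]\mid h(x_j)\neq y_j\}
\qquad\text{and}\qquad L_S(h):=|J_S(h)|/n
\end{equation}
for the error set and the empirical risk of a hypothesis $h$.

Asilis et al.~\cite{ADDST24} showed that every learnable class is learned by a
rule that, at each test point $x$, follows a minimizer of
\begin{equation}\label{eq:unsup}
h\mapsto L_S(h)+\psi(h,(x_1,\dots,x_n),x).
\end{equation}
They also gave an optimal Bayesian learner whose prior depends on
$(x_1,\dots,x_n)$. In both cases, the one-inclusion graph enters through this
dependence on the unlabeled sample. The question is whether the dependence can
be removed. We first review the partial answers, and then describe our results.

\subsection{Lower bounds for proper learners and their aggregates}

Daniely et al.~\cite{DSBS11} found learnable classes on which some empirical
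risk minimizers fail, and Daniely and Shalev-Shwartz~\cite{DS14} found one on
which every proper learner fails. Asilis, H{\o}gsgaard and Velegkas~\cite{AHV25}
extended this conclusion to aggregates of a bounded number of proper learners.
These results leave two ways out. A learner may consult different hypotheses at
different test points, or it may let the entire class vote.

\subsection{Lower bounds for local regularization}

The first way out is \emph{local regularization}, in which the penalty
$\psi(h,x)$ depends on the test point. Asilis et al.~\cite[Section 4.1]{ADDST24}
showed that minimizing $L_S(h)+\psi(h,x)$ does not learn every learnable class.
However, their example becomes learnable once the penalty can depend on the
sample size, that is, by minimizing
\begin{equation}\label{eq:size}
h\mapsto L_S(h)+\psi(h,n,x).
\end{equation}
They conjectured that these \emph{local size-based regularizers} also fail on
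some learnable class.

A related open problem~\cite{ADDST24open} concerned the rule that minimizes
$\psi(h,x)$ over the hypotheses consistent with $S$. Jafar, Asilis and
Dughmi~\cite{JAD25} gave a negative answer in the transductive model.
Hou~\cite{Hou26} and, independently, Asilis et al.~\cite{ADSSTW26} recently did
so in the PAC model. The latter paper also rules out a weighted form of local
regularization, and these two papers are the closest to ours.

All of these lower bounds concern learners that follow a single best hypothesis
at each test point. Voting can be more powerful. Indeed,
Proposition~\ref{prop:hou} below shows that a very simple vote learns Hou's
counterexample with expected error at most $2/(n+1)$.

\subsection{Main results of this paper}

We construct one class $\Hstar$, learnable online with at most four mistakes,
for which both ways out are closed, even in combination. Consider any learner
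that predicts a maximizer of
\begin{equation}\label{eq:vote}
V(y'):=\sum_{h\in\Hc\,:\,h(x)=y'}w\big(h,x,J_S(h)\big),
\end{equation}
where $w$ is an arbitrary real function that may change with $n$.
Theorem~\ref{thm:vote} shows that, for every $n$, the error of this learner can
be made arbitrarily close to one. No sign, monotonicity or product structure is
required of $w$. Minimizing an arbitrary score of $(h,x,J_S(h))$ is a special
case, so the conjecture about~\eqref{eq:size} follows.
Theorem~\ref{thm:oracle} gives a stronger conclusion for penalized rules: the
failure occurs simultaneously for all regularization weights.

We know of no earlier statement that settles the size-based conjecture, although
the arguments of~\cite{Hou26,ADSSTW26} may adapt to it. The main new content of
this paper is the lower bound for votes and for general scores.

Several ingredients come from earlier work. Labels that reveal the target go
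back to~\cite{DSBS11,DS14}. Cyclic preferences are used
in~\cite{JAD25,Hou26,ADSSTW26}, and Hou's proof uses distributions with a
constant label under which competing hypotheses are eliminated independently.
Ramsey's theorem has been used to reduce arbitrary learners to order-invariant
ones in lower bounds for private learning~\cite{ALMM19} and for PAC-Bayes
analysis~\cite{LM20}.

Section~\ref{sec:setup} defines the learners and the class $\Hstar$.
Section~\ref{sec:main} states the main results, and Section~\ref{sec:proofs}
proves them, with supporting arguments in the appendices.
Section~\ref{sec:discussion} lists some open questions.

\section{Background and problem set-up}\label{sec:setup}

Throughout, $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. All instance and label
spaces are countable, so no measurability questions arise.

\subsection{Learners with hypothesis-separable weights}

Fix the sample size $n$. A \emph{voting rule} is specified by a function
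$w:\Hc\times\Xc\times2^{[n]}\to\R$, and predicts a label that maximizes the
vote~\eqref{eq:vote}. A \emph{scoring rule} is specified by a function
$s:\Hc\times\Xc\times2^{[n]}\to\R\cup\{+\infty\}$, and predicts $h(x)$ for a
hypothesis $h$ that minimizes $s(h,x,J_S(h))$. We call both kinds of rule
\emph{hypothesis-separable}, because each hypothesis is evaluated without
reference to the performance of the others.

Ties are broken by a total order on labels or on hypotheses, respectively, which
may depend on $(x,n)$ but not otherwise on the sample. Some such convention is
necessary, since otherwise $w\equiv0$ would represent every learner. The
convention in~\cite{ADDST24,Hou26} requires success under \emph{every}
tie-breaking, so our lower bounds apply under it as well. If the optimum is not
attained, the rule makes no prediction, and we count this as an error.

The following examples indicate the range of the definition.

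\paragraph{Local regularization:} The choice $s(h,x,J)=|J|/n+\psi(h,n,x)$
gives~\eqref{eq:size}. Taking $s(h,x,\emptyset)=\psi(h,x)$, and $s=+\infty$ for
$J\ne\emptyset$, gives the rule of~\cite{ADDST24open}.

\paragraph{Bound minimization:} One may minimize a non-additive criterion such
as $L_S(h)+\sqrt{L_S(h)\psi/n}+\psi/n$, where $\psi=\psi(h,n,x)\ge0$. Any other
function of the empirical risk and of a local complexity is also allowed.

\paragraph{Bayesian prediction and exponential weights:} The choice
$w(h,x,J)=\pi(h\mid x,n)\,e^{-\beta|J|}$ gives the exponentially weighted
vote~\cite{LW94}. Its prior $\pi$ and its inverse temperature $\beta$ may both
depend on $x$ and $n$. The case $\beta=\infty$ is the posterior plurality vote
over the consistent hypotheses, which includes the halving algorithm. The
associated \emph{Gibbs rule} samples one hypothesis with probability
proportional to its weight.

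\paragraph{Votes over subsamples:} Since $w$ sees the set $J$ and not only its
size, one may add up votes over any fixed collection of subsamples
$I\subseteq[n]$. This corresponds to
$w(h,x,J)=\sum_I c_I(h,x)\,\mathbf 1[J\cap I=\emptyset]$, with coefficients of
either sign.

\subsection{Prediction error on two classes}

In Hou's class~\cite{Hou26}, the labels are the vertices of a disjoint union of
finite complete graphs, and there is one hypothesis for each edge. At every
instance, a hypothesis outputs one of its two endpoints. This description is all
that we need for the next result.

\begin{proposition}[A vote learns Hou's class]\label{prop:hou}
Let $w(h,x,J)$ equal $1$ if $J=\emptyset$, equal $1/2$ if $|J|=1$, and equal $0$
otherwise. For $n\ge4$, this rule has expected error at most $2/(n+1)$ on every
distribution that is realizable by Hou's class.
\end{proposition}

A lower bound for votes therefore needs a different class, which we now define.
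Let $\mathcal I$ be the set of pairs $(A,c)$, where $A\subset\N$ has three
elements and $c\in\N$ is a \emph{tag}. Suppose that $\chi$ colors a finite
subset of $\N$ by elements of $\Z_3$. We call $a\in A$ the \emph{winner} of $A$
if all of $A$ is colored and
\[
\chi(a')=\chi(a)+1\qquad\text{for both }a'\in A\setminus\{a\}.
\]
A triple has at most one winner. An \emph{instance} is a pair $x=(\chi,T)$,
where $T\subset\mathcal I$ is finite and $A$ has a winner for every
$(A,c)\in T$. The label set is the disjoint union $\Yc=\N\sqcup\mathcal I$. The
class $\Hstar$ consists of the hypotheses
\begin{equation}\label{eq:class}
h_{A,c}(\chi,T):=
\begin{cases}
\text{the winner of }A&\text{if }(A,c)\in T,\\
(A,c)&\text{otherwise,}
\end{cases}
\qquad (A,c)\in\mathcal I.
\end{equation}
In the first case we say that $h_{A,c}$ is \emph{active} at $x$. Each label is
output at $x$ by finitely many hypotheses, so every sum~\eqref{eq:vote} is
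finite.

\begin{proposition}[The class $\Hstar$ is easy to learn]\label{prop:easy}
The class $\Hstar$ can be learned online with at most four mistakes. Moreover,
it has a learner whose error on any realizable distribution exceeds $\eps$ with
probability at most $4e^{-n\eps/4}$.
\end{proposition}

Both propositions are proved in Appendix~\ref{app:props}.

\section{Main results}\label{sec:main}

We begin with general votes, and then consider data-dependent tuning. In both
theorems, the probability is over the sample $S$ and an independent test pair
$(x,y)$.

\subsection{A general lower bound}

\begin{theorem}\label{thm:vote}
For every $n\ge1$, every $\eps\in(0,1)$ and every function
$w:\Hstar\times\Xc\times2^{[n]}\to\R$, there is a finitely supported
$\Hstar$-realizable distribution such that
\begin{equation}\label{eq:main}
\Prob\Big[\,V(h(x))\ge V(y)\ \text{ for some $h$ that is active at $x$ and has }
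h(x)\ne y\,\Big]\ \ge\ 1-\eps .
\end{equation}
All examples in the support of this distribution have the same label.
\end{theorem}

The class is fixed in advance, and only the distribution depends on
$(n,\eps,w)$. The last sentence of the theorem shows how simple the hard
problems are: repeating the label of the first training example would give zero
error.

\begin{corollary}\label{cor:rules}
Fix $n\ge1$ and $\eps\in(0,1)$. For each of the following learners, there is an
$\Hstar$-realizable distribution on which the stated bound holds.
\begin{enumerate}[(a)]
\item Every voting rule has expected error at least $1-\eps$.
\item Every scoring rule has expected error at least $1-\eps$.
\item Every Gibbs rule with nonnegative weights $w(h,x,J_S(h))$ of finite,
positive total mass has expected error at least $(1-\eps)/2$.
\end{enumerate}
In particular, no local size-based regularizer~\eqref{eq:size} learns $\Hstar$.
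\end{corollary}

The corollary should be compared with the positive result
for~\eqref{eq:unsup}. A scoring rule that sees the unlabeled training points can
learn every learnable class. Without those points, neither the sample size, nor
the full error set of each hypothesis, nor averaging over the class is enough.

\subsection{Lower bounds under oracle tuning}

In practice, the weight of a penalty is selected from the data, for instance by
cross-validation. The resulting learner need not be hypothesis-separable, so
Theorem~\ref{thm:vote} does not apply to it. To cover every selection method, we
let an oracle choose the weight, as in the lower bounds of Zhang, Wainwright and
Jordan~\cite{ZWJ15} for sparse regression. The penalty below may again change
with $n$.

\begin{theorem}\label{thm:oracle}
For every $n\ge1$, every $\eps\in(0,1)$ and every function
$\psi:\Hstar\times\Xc\to\R$, there is a finitely supported $\Hstar$-realizable
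distribution for which the following holds with probability at least $1-\eps$.
For every $h$ with $h(x)=y$, there is an $h'$ such that
\begin{equation}\label{eq:pareto}
h'(x)\ne y,\qquad L_S(h')\le L_S(h),\qquad\text{and}\qquad
\psi(h',x)\le\psi(h,x).
\end{equation}
\end{theorem}

On this event, simultaneously for all $\lambda\ge0$, the set of minimizers of
$L_S(h)+\lambda\psi(h,x)$ is empty or contains a hypothesis that errs at $x$. If
$\psi(\cdot,x)$ is injective and $\lambda>0$, then every minimizer errs. Thus
$\lambda$ may depend on the sample, the test point and even the test label. The
same statement holds for minimizing $\psi(\cdot,x)$ under any upper bound on the
empirical risk.

\section{Proofs}\label{sec:proofs}

Both proofs have two steps. We first defeat the learner at a single, highly
symmetric instance, in an idealized experiment. We then combine many copies of
that instance into a realizable distribution. Throughout, we fix $n$ and $\eps$
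and set
\begin{equation}\label{eq:pK}
p:=\frac{\eps}{4^{n+1}}\qquad\text{and}\qquad
K_0:=\Big\lceil(2/p)^n\log(4/\eps)\Big\rceil .
\end{equation}

\subsection{Reduction to a single instance}

\paragraph{The template:} Fix an integer $N$. We refer to $1,2,3$ as
\emph{roles}, to the elements of $[N]^4$ as \emph{sites}, and to the elements of
$\Omega:=\{1,2,3\}\times\Z_3$ as \emph{patterns}.

A \emph{template label} is a triple $(s,a,\kappa)\in\{1,2,3\}\times[N]\times\Z_3$,
with role $s$, index $a$ and color $\kappa$. A \emph{template hypothesis} is a
pair $g=(i,\omega)$ consisting of a site $i$ and a pattern $\omega=(s,\kappa)$.
It has three labels, namely
\[
\win(g):=(s,i_s,\kappa)\qquad\text{and}\qquad(s',i_{s'},\kappa+1)
\quad\text{for the two roles }s'\ne s .
\]
The fourth coordinate of $i$ does not affect these labels. It supplies many
hypotheses that vote alike.

Template labels and template hypotheses are together called \emph{positions}.
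The \emph{address} of $(s,a,\kappa)$ is $(s,a)$, and that of $(i,\omega)$ is
$i$. Fix a total order on the positions in which those with a common address are
consecutive. A \emph{naming} is a strictly increasing map $\nu$ from the
positions to $\N$.

Each naming defines an instance $x_\nu=(\chi,T)$. We give $\nu(s,a,\kappa)$ the
color $\kappa$. For each template hypothesis $g$, we put into $T$ the pair
$(A,\nu(g))$, where $A$ is the image under $\nu$ of the three labels of $g$. Let
$h_{\nu,g}\in\Hstar$ be the hypothesis indexed by this pair. The $h_{\nu,g}$ are
distinct, they are exactly the hypotheses active at $x_\nu$, and
\begin{equation}\label{eq:win}
h_{\nu,g}(x_\nu)=\nu(\win(g)).
\end{equation}

\paragraph{Plans:} A \emph{plan} consists of two distinct roles $\rho$ and $r$,
a color $\kappa$, an integer $K\ge0$, and nonempty \emph{groups} of sites
$G_0,\dots,G_K$ with $|G_0|=1$, such that:
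\begin{enumerate}[(i)]
\item all sites in all groups have the same $\rho$-th coordinate, say $a$;
\item sites in the same group agree in their first three coordinates;
\item sites in different groups differ in coordinate $s$, for both roles
$s\ne\rho$.
\end{enumerate}
Define
\[
u:=(\rho,a,\kappa),\qquad\omega^+:=(\rho,\kappa),\qquad\omega^-:=(r,\kappa-1).
\]
For $i\in G_k$, both $(i,\omega^+)$ and $(i,\omega^-)$ have $u$ among their
labels. The winner of the first is $u$. The winner of the second is
$v_k:=(r,i_r,\kappa-1)$, and the labels $u,v_0,\dots,v_K$ are distinct.

\paragraph{The experiment of a plan:} Draw independent signs $b_k^j$ for
$k\in[K]$ and $j\in\{0,\dots,n\}$, each equal to $+$ with probability $p$. Set
$b_0^j=+$ for all $j$. The index $j=0$ stands for the test point. Put
\[
J_k:=\{j\in[n]\mid b_k^j=-\}.
\]
For $0\le k\le K$ and $i\in G_k$, we call the template hypothesis
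$g=(i,\omega^{b_k^0})$ \emph{engaged}, and assign it the error set $J(g):=J_k$.
Every other template hypothesis has $J(g):=[n]$.

The next lemma turns this experiment into a learning problem.

\begin{lemma}\label{lem:transfer}
Fix $N$. Suppose that each naming $\nu$ is assigned a plan $\Pi_\nu$ and an
event $E_\nu$ of probability at least $1-\eps/2$ in the experiment of that plan.
Then there is a finitely supported $\Hstar$-realizable distribution, with a
constant label, for which the following holds with probability at least
$1-\eps$. There are a naming $\nu$ and an outcome in $E_\nu$ such that
\[
x=x_\nu,\qquad y=\nu(u),\qquad\text{and}\qquad
J_S(h_{\nu,g})=J(g)\quad\text{for every }g .
\]
\end{lemma}

See Appendix~\ref{app:transfer} for the proof. To choose the plans, we use a
standard consequence of Ramsey theory. The \emph{sign pattern} of a pair of
sites $(i,i')$ is the vector $(\operatorname{sgn}(i_s-i'_s))_{s=1}^4$.

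\begin{lemma}\label{lem:grid}
For all $m$ and $q$, there is an $N_0(m,q)$ with the following property. Given a
set $X\subset\N$ with $|X|\ge N_0(m,q)$ and $q$ binary relations on $X^4$, there
are subsets $I_1,\dots,I_4\subseteq X$ of size $m$ such that, on
$I_1\times\dots\times I_4$, the truth of each relation at $(i,i')$ depends only
on the sign pattern of $(i,i')$.
\end{lemma}

See Appendix~\ref{app:grid} for the proof. The conclusion is preserved if we
reverse the order on any of the sets $I_s$.

\subsection{Proof of Theorem~\ref{thm:vote}}

The following lemma is the core of the argument.

\begin{lemma}\label{lem:core}
There is an $N=N(n,\eps)$ with the following property. For every real function
$f(g,J)$ of a template hypothesis $g$ and a set $J\subseteq[n]$, there is a plan
in whose experiment, with probability at least $1-\eps/2$, some template label
$v\ne u$ satisfies $W(v)\ge W(u)$, where
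\[
W(v):=\sum_{g\,:\,\win(g)=v}f(g,J(g)).
\]
\end{lemma}

To deduce the theorem, apply Lemma~\ref{lem:core} to
$f_\nu(g,J):=w(h_{\nu,g},x_\nu,J)$ for each naming $\nu$. Let $\Pi_\nu$ and
$E_\nu$ be the resulting plan and event. Inactive hypotheses never output a
label in $\N$. Hence, on the event of Lemma~\ref{lem:transfer},
equation~\eqref{eq:win} gives $V(\nu(v))=W(v)$ for every template label $v$.
Every template label is the winner of some $g$, so~\eqref{eq:main} follows.

It remains to prove Lemma~\ref{lem:core}. The idea is to use groups of
geometrically increasing size, so that the last group to receive an appreciable
weight decides the vote. We then arrange that this group usually votes against
$u$.

\paragraph{Constants and baseline votes:} A \emph{type} is a pair
$\tau=(\omega,J)$ with $\omega\in\Omega$ and $J\subsetneq[n]$. There are
$t:=9(2^n-1)$ types. Define
\[
\Lambda_0:=1,\qquad\Lambda_{l+1}:=2(8\Lambda_l)^{K_0},\qquad
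m:=3(8\Lambda_t)^{K_0},\qquad N:=1+N_0\big(m,\,1+t(t+1)\big).
\]
Let $M(v):=\sum_{g:\win(g)=v}f(g,[n])$ be the vote that $v$ would receive if
every hypothesis erred on every example. Choose a template label $v^\circ$ that
maximizes $M$, let $a^\circ$ be its index, and put
$X:=[N]\setminus\{a^\circ\}$. Define
\[
\delta(v):=M(v^\circ)-M(v)\ge0\qquad\text{and}\qquad
d(i,\omega,J):=f((i,\omega),J)-f((i,\omega),[n]).
\]
Our plans will use only sites in $X^4$. Then $u\ne v^\circ$, and no engaged
hypothesis has winner $v^\circ$. Consequently,
\begin{equation}\label{eq:decomp}
W(v)-W(v^\circ)=B(v)-\delta(v),\qquad\text{where}\quad
B(v):=\sum_{\substack{g=(i,\omega)\text{ engaged}\\ \win(g)=v}}d(i,\omega,J(g)).
\end{equation}
We distinguish two cases.

\paragraph{Case 1:} Suppose that $d(i,\omega,\emptyset)\le\delta(\win(i,\omega))$
for some $i\in X^4$ and some pattern $\omega$. Take a plan with $K=0$,
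$G_0=\{i\}$ and $\omega^+=\omega$. Its only engaged hypothesis is $(i,\omega)$,
whose error set is empty. Equation~\eqref{eq:decomp} then gives
$W(u)\le W(v^\circ)$ with probability one.

\paragraph{Case 2:} Otherwise, the function $F(i):=\max_\tau d(i,\tau)$, with
the maximum taken over all types, satisfies
\begin{equation}\label{eq:Fpos}
F(i)>\delta(\win(i,\omega))\ge0
\qquad\text{for all }i\in X^4\text{ and }\omega\in\Omega .
\end{equation}
We treat this case in five steps.

\medskip\noindent\emph{Step 1: an order-invariant grid.} Apply
Lemma~\ref{lem:grid} to the relation $F(i)\le F(i')$ and to the $t(t+1)$
relations
\begin{equation}\label{eq:live}
\Lambda_l\,d(i,\tau)\ \ge\ \max\big\{F(i'),\,\delta(\win(i,\omega))\big\},
\end{equation}
where $\tau=(\omega,J)$ is a type and $0\le l\le t$. On the resulting grid, $F$
is monotone in each coordinate, in a direction that does not depend on the other
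coordinates. Reverse the order on $I_s$ where necessary, and identify each $I_s$
with $[m]$. Then $F$ is nondecreasing in every coordinate of $[m]^4$. We write
$i'\ll i$ when $i'_s<i_s$ for all four coordinates.

Call a coordinate $s$ \emph{dominant} if $F(i)>F(i')$ whenever $i_s>i'_s$ and
$i_{s'}<i'_{s'}$ for all $s'\ne s$. In that case $F(i)>F(i')$ whenever
$i_s>i'_s$, regardless of the other coordinates. Indeed, by monotonicity, it is
enough to check this when the other coordinates of $i$ equal $1$ and those of
$i'$ equal $m$. It follows that at most one coordinate is dominant. If $s$ is
not dominant, then order invariance gives
\begin{equation}\label{eq:minor}
F(i)\le F(i')\qquad\text{whenever }i_s>i'_s\text{ and }i_{s'}<i'_{s'}
\text{ for all }s'\ne s .
\end{equation}

\medskip\noindent\emph{Step 2: a gap between scales.} Let $\mathcal A_l$ be the
set of types for which~\eqref{eq:live} holds for all pairs $i'\ll i$. For a type
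outside $\mathcal A_l$, order invariance shows that~\eqref{eq:live} fails for
all such pairs.

The set $\mathcal A_0$ is nonempty. To see this, fix $i'\ll i$ and choose $\tau$
with $d(i,\tau)=F(i)$. Then~\eqref{eq:live} holds with $l=0$, by monotonicity
and~\eqref{eq:Fpos}. Since the right side of~\eqref{eq:live} is positive, we
also have $\mathcal A_0\subseteq\mathcal A_1\subseteq\dots\subseteq\mathcal A_t$.
There are only $t$ types, so $\mathcal A_l=\mathcal A_{l+1}$ for some $l<t$. Fix
such an $l$, call the types in $\mathcal A_l$ \emph{live}, and put
\[
\Lambda:=\Lambda_l,\qquad Q:=8\Lambda,\qquad K:=K_0,\qquad
\text{so that}\qquad\Lambda_{l+1}=2Q^K .
\]

\medskip\noindent\emph{Step 3: the plan.} Choose a live type $(\omega^*,J^*)$
for which $|J^*|$ is largest. Define $r$ and $\kappa$ by
$\omega^*=(r,\kappa-1)$, so that $\omega^-=\omega^*$. At least one of the two
roles other than $r$ is not a dominant coordinate; call it $\rho$. This is the
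step that requires three roles. For $0\le k\le K$, set
\[
G_k:=\big\{i\in[m]^4\ \big|\ i_\rho=2,\quad
i_s=2k+2\text{ for both roles }s\ne\rho,\quad 2Q^k\le i_4<3Q^k\big\}.
\]
These groups form a plan, and $|G_k|=Q^k$.

For $k\ge1$, let $z_k$ be the site with $\rho$-th coordinate $1$, with
coordinate $2k+1$ in the other two roles, and with fourth coordinate $3Q^{k-1}$.
Let $\mathbf 1:=(1,1,1,1)$. We have
\begin{equation}\label{eq:z}
z_k\ll i\ \text{ for }i\in G_k,\qquad
F(i)\le F(z_k)\ \text{ for }i\in G_0\cup\dots\cup G_{k-1},\qquad
F(\mathbf 1)\le F(z_k).
\end{equation}
The middle inequality is~\eqref{eq:minor} with $s=\rho$. Note also that
$\mathbf 1\ll i$ for every site $i$ in every group.

\medskip\noindent\emph{Step 4: the last live group usually votes against $u$.}
In the experiment, call a group $k\in[K]$ live if $(\omega^{b_k^0},J_k)$ is a
live type. These pairs are i.i.d.\ over $k\in[K]$. Put $\alpha:=n-|J^*|\ge1$.
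Since $p\le1/2$,
\[
\Prob[k\text{ is live}]\ \ge\ \Prob[b_k^0=-,\ J_k=J^*]
=(1-p)^{n-\alpha+1}p^{\alpha}\ \ge\ 2^{-n}p^{\alpha}.
\]
On the other hand, every live type $(\omega,J)$ has $n-|J|\ge\alpha$, so that
\[
\Prob[k\text{ is live and }b_k^0=+]\ \le\ 2^np^{\alpha+1}.
\]
The probability that no group is live is therefore at most
$\exp(-K(p/2)^n)\le\eps/4$. Given that some group is live, the pair belonging to
the last one is distributed as a single pair conditioned to be live. Its test
sign is thus $+$ with probability at most $4^np=\eps/4$. Hence, with probability
at least $1-\eps/2$, there is a last live group $k\ge1$, and it has $b_k^0=-$.

\medskip\noindent\emph{Step 5: comparing the votes.} Work on this event, and put
$\Phi:=F(z_k)>0$. The engaged hypotheses with winner $v_k$ are exactly the $Q^k$
hypotheses of group $k$. Applying~\eqref{eq:live} with $i'=z_k$ shows that each
contributes at least $(\Phi+\delta(v_k))/(2\Lambda)$ to $B(v_k)$. Since
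$Q^k/(2\Lambda)=4Q^{k-1}\ge1$, we obtain
\begin{equation}\label{eq:wrong}
B(v_k)-\delta(v_k)\ \ge\ 4Q^{k-1}\Phi .
\end{equation}

We next bound $B(u)$. Group $k$ contributes nothing to it. The earlier groups
contain at most $2Q^{k-1}$ sites in total, and each contributes at most $\Phi$
by~\eqref{eq:z}. Now consider a later group $k'$ with $b_{k'}^0=+$. If
$J_{k'}=[n]$, it contributes zero. Otherwise its type lies outside
$\mathcal A_l=\mathcal A_{l+1}$. Then~\eqref{eq:live} fails at scale $l+1$ with
$i'=\mathbf 1$, so each of its sites contributes less than
\[
\frac{\max\{F(\mathbf 1),\delta(u)\}}{\Lambda_{l+1}}
\ \le\ \frac{\Phi+\delta(u)}{2Q^K}.
\]
The plan has at most $2Q^K$ sites, so the later groups together contribute at
most $\Phi+\delta(u)$. Therefore
\begin{equation}\label{eq:right}
B(u)-\delta(u)\ \le\ (2Q^{k-1}+1)\,\Phi\ \le\ 3Q^{k-1}\Phi .
\end{equation}
Equations~\eqref{eq:decomp}, \eqref{eq:wrong} and~\eqref{eq:right} give
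$W(v_k)>W(u)$. This proves Lemma~\ref{lem:core}, and with it
Theorem~\ref{thm:vote}.\qed

\subsection{Proof of Corollary~\ref{cor:rules}}

\paragraph{Part (a):} Fix $x$, and let $Y_x$ be the finite set of labels output
by the active hypotheses. As the error sets vary, the votes for labels in $Y_x$
take finitely many values. Choose $\Delta_x>0$ smaller than every nonzero
difference between these values. For each label in $Y_x$, select one hypothesis
that outputs it, and add to the weight of that hypothesis a constant in
$(0,\Delta_x)$ that does not depend on $J$. Choose these constants to increase
strictly with tie-breaking priority.

Apply Theorem~\ref{thm:vote} to the modified weights. On the event
in~\eqref{eq:main}, some wrong label either has a larger original vote than $y$,
or has the same vote and a higher priority. In both cases the rule does not
predict $y$.

\paragraph{Part (b):} Fix $x=(\chi,T)$. Order the finitely many pairs $(h,J)$
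with $h$ active, first by score and then by the tie-breaking order on
hypotheses, resolving any remaining ties arbitrarily. Give a pair the weight
$(|T|+1)^e$, where $e$ is the number of pairs that follow it. Give inactive
hypotheses weight zero.

For a given sample, consider the hypotheses that vote for either of two labels
in $Y_x$. The first of them in this order outweighs all the others combined.
Thus, on the event in~\eqref{eq:main}, some wrong hypothesis precedes every
hypothesis that outputs $y$, and the scoring rule does not predict $y$.

The objective~\eqref{eq:size} is a score for each $n$. Breaking ties by a fixed
enumeration of $\Hstar$ therefore gives a single induced learner whose
worst-case expected error equals one at every sample size. This proves the final
assertion of the corollary.

\paragraph{Part (c):} On the event in~\eqref{eq:main}, the label $y$ receives at
most half of the total weight.\qed

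\subsection{Proof of Theorem~\ref{thm:oracle}}

Set $K:=K_0$ and $N:=1+N_0(K+1,10)$. Fix a naming $\nu$, and write
$\varphi(g):=\psi(h_{\nu,g},x_\nu)$. Let $g^\circ$ minimize $\varphi$, let
$a^\circ$ be the index of its winner, and put $X:=[N]\setminus\{a^\circ\}$.
Define $F(i):=-\min_\omega\varphi(i,\omega)$.

Apply Lemma~\ref{lem:grid} to the relation $F(i)\le F(i')$ and to the nine
relations $\varphi(i,\omega)=-F(i)$, which do not involve $i'$. As before, we
may identify the grid with $[K+1]^4$ in such a way that $F$ is nondecreasing in
each coordinate. Taking $i'=i$ shows that a single pattern, which we write as
$\omega^-=(r,\kappa-1)$, attains the minimum at every site of the grid.

Choose any role $\rho\ne r$. For $0\le k\le K$, let $G_k=\{i^k\}$, where $i^k$
has $\rho$-th coordinate $1$ and its other three coordinates equal $k+1$. This
defines a plan, and
\begin{equation}\label{eq:order}
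\varphi(i^{k'},\omega^-)=-F(i^{k'})\le-F(i^k)\le\varphi(i^k,\omega^+)
\qquad\text{for all }k'\ge k .
\end{equation}

For $0\le j\le n-1$, let $k(j)$ be the largest $k\in[K]$ with $|J_k|\le j$. Let
$E_\nu$ be the event that every $k(j)$ exists and has $b^0_{k(j)}=-$. All of
these indices exist unless $J_k\ne\emptyset$ for every $k\in[K]$, which has
probability $(1-p^n)^K\le\eps/4$. The test signs are independent of the sets
$J_k$, so the probability that some $b^0_{k(j)}$ equals $+$ is at most
$np\le\eps/4$. Hence $\Prob[E_\nu]\ge1-\eps/2$.

On $E_\nu$, consider any $g$ with $\win(g)=u$. We find a $g'$ with a different
winner such that $|J(g')|\le|J(g)|$ and $\varphi(g')\le\varphi(g)$.
\begin{itemize}
\item If $J(g)=[n]$, take $g'=g^\circ$. Its winner has index $a^\circ$, and so
differs from $u$.
\item Otherwise $g$ is engaged, so $g=(i^k,\omega^+)$ for some $k$, and
$j:=|J_k|\le n-1$. Then $k(j)\ge k$. By~\eqref{eq:order}, the engaged hypothesis
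$g'=(i^{k(j)},\omega^-)$ has the required properties.
\end{itemize}
Finally, apply Lemma~\ref{lem:transfer}. Every hypothesis that outputs
$y=\nu(u)$ at $x_\nu$ has the form $h_{\nu,g}$ with $\win(g)=u$, and
$h'=h_{\nu,g'}$ then satisfies~\eqref{eq:pareto}.\qed

\section{Discussion}\label{sec:discussion}

We have shown that no method that evaluates hypotheses one at a time, and then
selects the best or takes a weighted vote, can learn every learnable multiclass
problem. Access to the unlabeled sample, which makes regularization and Bayesian
inference general-purpose learners in~\cite{ADDST24}, cannot be replaced by any
choice of local prior, temperature or penalty.

Our argument leaves several questions open. First, the hard distribution depends
on the weights. The theorem covers randomization applied after the weights are
fixed, as in the Gibbs rule. It does not cover a prior that is itself drawn at
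random and hidden from the adversary, and we do not know whether such priors can
learn every learnable class. Second, Theorem~\ref{thm:oracle} allows
data-dependent tuning of a penalty, but we have not treated data-dependent
selection among several unrelated voting rules. Finally, the use of Ramsey
theory makes the hard instances extremely large. It would be interesting to know
how the sample complexity of the best voting rule grows with the size of a
finite class of bounded DS dimension.

\appendix

\section{Proofs of Propositions~\ref{prop:hou} and~\ref{prop:easy}}
\label{app:props}

\subsection{Proof of Proposition~\ref{prop:hou}}

Fix $n+1$ examples labeled by the edge $\{u,v\}$. Call an index \emph{bad} if,
when its example is held out, the correct label does not receive a strictly
largest vote. By exchangeability, it suffices to show that at most two indices
are bad. The target always votes for the correct label with weight one. Up to
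exchanging $u$ and $v$, there are three possibilities for the $n$ training
examples.

\begin{itemize}
\item \emph{Both labels occur at least twice.} Every other edge misses $u$ or
$v$, so it makes at least two errors and has weight zero. The index is not bad.

\item \emph{The label $u$ occurs exactly once.} Every other edge of positive
weight has the form $\{v,z\}$ with $z\ne u$, and has weight $1/2$. If the
held-out label is $v$, then every wrong label receives at most $1/2$. So the
index can be bad only if its label is $u$, in which case $u$ occurs exactly
twice among the $n+1$ examples.

\item \emph{Only $v$ occurs.} If the held-out label is $u$, then $u$ occurs
exactly once in all. Suppose instead that all $n+1$ labels equal $v$. A wrong
label $z$ receives weight only from $\{v,z\}$. Thus a bad index $j$ requires an
edge that errs on example $j$ and on no other example. If two indices $j\ne j'$
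both have such an edge, then the edge for $j'$ adds $1/2$ to the vote for $v$
when $j$ is held out, and so $j$ is not bad. Hence at most one index is bad.
\end{itemize}

Since $n+1\ge5$, at most one of the two labels occurs two or fewer times. If the
rarer label occurs zero times or once, at most one index is bad. If it occurs
twice, at most two are bad, and otherwise none is.\qed

\subsection{Proof of Proposition~\ref{prop:easy}}

Let the target be $h_{A,c}$. If the label $(A,c)$ has been observed, the learner
knows the target and follows it. Otherwise, let $A'\subseteq A$ be the set of
observed labels. At $x=(\chi,T)$, the learner looks for an $a\in A'$ such that
$A'$ is colored and $\chi(a')=\chi(a)+1$ for all $a'\in A'\setminus\{a\}$. There
is at most one such $a$, because $2\ne0$ in $\Z_3$. The learner predicts it if
it exists, and predicts arbitrarily otherwise.

If the true label lies in $A'$, then it is the winner of $A$, and so it is the
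element that the learner finds. Thus the learner errs only on labels that it has
not yet observed. The target takes at most four values, which gives the mistake
bound. In the i.i.d.\ setting, an error above $\eps$ requires that some label of
probability above $\eps/4$ be absent from the sample. This has probability at
most $4e^{-n\eps/4}$.\qed

\section{Proof of Lemma~\ref{lem:transfer}}\label{app:transfer}

\paragraph{A common plan:} Let $P$ be the number of positions. A naming is
determined by its image, which is a $P$-element subset of $\N$. For fixed $N$
and $n$, there are finitely many possible pairs $(\Pi_\nu,E_\nu)$. The infinite
Ramsey theorem~\cite{GRS90} states that every finite coloring of the $P$-element
subsets of $\N$ is constant on those contained in some infinite set. Hence there
is an infinite set $U\subseteq\N$ such that all namings with image in $U$ are
assigned the same plan $\Pi$ and the same event $E$.

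\paragraph{Marked positions:} Given $b\in\{+,-\}^K$, set $b_0=+$. For every
$0\le k\le K$ and every $i\in G_k$, \emph{mark} the template hypothesis
$(i,\omega^{b_k})$ and its three labels. The set of addresses that contain a
marked position does not depend on $b$.

Each of these addresses contains exactly one marked position. This is clear for
hypotheses. For labels of role $\rho$, the marked position is always $u$. For
the other two roles, conditions (ii) and (iii) show that an address is used by
only one group $k$, and its marked color is then determined by $b_k$. Since
positions with a common address are consecutive, the marked positions occur in
the order of their addresses, whatever the value of $b$.

\paragraph{The namings:} Put $R:=\lceil2n/\eps\rceil$. We construct a naming
$\nu_{b,e}$ into $U$ for each $b\in\{+,-\}^K$ and each $e\in[R]$.

First assign to the marked addresses, in order, increasing \emph{shared names}
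in $U$. Leave at least $2^KRP$ unused elements of $U$ before the first shared
name and between any two consecutive ones. In each of these gaps, and after the
last shared name, reserve $P$ elements exclusively for each pair $(b,e)$.

The naming $\nu_{b,e}$ sends each position marked under $b$ to the shared name
of its address. It sends the unmarked positions, in increasing order, to the
elements reserved for $(b,e)$ in the appropriate gaps. This map is strictly
increasing, and the name of an unmarked position is used by no other naming in
the family. Write $x_{b,e}$ for the resulting instance. The label $u$ has the
same name $\bar u$ in all of these namings.

\paragraph{The distribution:} Let $b$ have independent coordinates, each equal
to $+$ with probability $p$, and let $e$ be independent and uniform on $[R]$.
The example is $(x_{b,e},\bar u)$.

For $i\in G_k$, the hypothesis $h_{\nu_{b,e},(i,\omega^{b_k})}$ is indexed
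entirely by shared names, so it does not depend on $(b,e)$. Call it $h_i$.
By~\eqref{eq:win}, it outputs $\bar u$ at $x_{b,e}$ if and only if $b_k=+$. In
particular, the hypothesis $h_i$ with $i\in G_0$ outputs $\bar u$ on the whole
support, so the distribution is realizable.

\paragraph{The error sets:} Let $(b^0,e^0)$ generate the test point, and let
$(b^j,e^j)$ generate the $j$-th training point. The signs $b_k^j$ are
distributed as in the experiment of $\Pi$. With probability at least
$1-\eps/2-n/R\ge1-\eps$, they form an outcome in $E$, and $e^0\ne e^j$ for all
$j\in[n]$. Work on this event, and put $\nu:=\nu_{b^0,e^0}$, so that
$(\Pi_\nu,E_\nu)=(\Pi,E)$.

If $g$ is engaged and has site $i\in G_k$, then $h_{\nu,g}=h_i$, whose error set
is $J_k$. If $g$ is not engaged, then it is unmarked under $b^0$. Its tag
$\nu(g)$ therefore occurs in no training instance. The hypothesis $h_{\nu,g}$ is
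inactive at every training point, and its error set is $[n]$. In both cases
$J_S(h_{\nu,g})=J(g)$.\qed

\section{Proof of Lemma~\ref{lem:grid}}\label{app:grid}

We use the product Ramsey theorem~\cite[Section 5.1]{GRS90}. It states that, for
any $m$ and any finite number of colors, if $X$ is large enough, then every
coloring of $\binom X2^4$ is constant on
$\binom{I'_1}2\times\dots\times\binom{I'_4}2$ for some subsets
$I'_1,\dots,I'_4\subseteq X$ of size $m+1$.

An element of $\binom X2^4$ is a box with sixteen corners, indexed by
$\{0,1\}^4$ according to whether each coordinate is the smaller or the larger
member of its pair. Color the box by the truth values of the $q$ relations on
all ordered pairs of corners. This uses at most $2^{256q}$ colors. Take sets
$I'_s$ as above, and let $I_s$ be $I'_s$ without its largest element.

Given $i,i'\in I_1\times\dots\times I_4$, form the box whose $s$-th pair is
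$\{i_s,i'_s\}$ if $i_s\ne i'_s$, and is $\{i_s,\max I'_s\}$ otherwise. Both $i$
and $i'$ are corners of this box, and their corner indices are determined by the
sign pattern of $(i,i')$. All these boxes have the same color, which proves the
claim.\qed

\end{document}
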